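# Learning Arbitrary Broadcast Protocols

Claude

*Autonomous unpublished manuscript*

## Abstract

A broadcast protocol (BP) describes a distributed system for all numbers of processes at once. Fisman, Izsak and Jacobs showed how to infer a BP from a characteristic set of examples when the BP is *fine*, meaning that it has a cutoff and no hidden states. They also showed that such sets can be exponentially large. We remove both assumptions and determine how large characteristic sets must be. A single algorithm identifies and minimizes every BP with $k$ states and $m$ actions from $(1+o(1))mk\log k$ examples. Their total length is at most $\mathrm{BB}((1+o(1))mk\log k)$, where $\mathrm{BB}$ is the busy beaver function. On the negative side, for $k\le m\le 2^k$ every learner needs (a) $\Omega(mk\log k)$ examples and (b) words of length $\mathrm{BB}(\Omega(mk\log k))$, already for fine BPs. Thus no computable function bounds the size of characteristic sets. For each fixed cutoff, polynomial size suffices.

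## 1 Introduction

A basic question about a computational model, going back to Gold (1967, 1978), is how much data is needed to identify it. For finite automata the answer is a *characteristic set* of polynomial size: once a sample contains this set, the learner returns the right automaton, whatever other correct examples are present.

The question is harder for systems that run with any number of processes. *Broadcast protocols* (BPs) are a standard model of such systems (Emerson and Namjoshi 1998; Esparza, Finkel and Mayr 1999). Their learnability was first studied by Fisman, Izsak and Jacobs (2024), henceforth FIJ. They assume that every state can send some action (*no hidden states*) and that beyond some number of processes the language stops growing (a *cutoff*). For these *fine* BPs they give an inference algorithm and a construction of characteristic sets. Their lower bound on the size of such sets is $2^{\Omega(\sqrt k/\log k)}$ for $k$ states. The theory of fine BPs has since been implemented (Izsak, Fisman and Jacobs 2024). We know of no later improvement to either the class or the bound.

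In this paper we treat all BPs. Let $k$ and $m$ be the numbers of states and actions, and let $d=mk\log k$, which is roughly the number of bits in a BP. Logarithms are binary and asymptotics are for $k\to\infty$. We answer four questions.

1. *Identification.* One algorithm identifies and minimizes every BP, with no assumption on cutoffs or hidden states.
2. *Number of examples.* It needs at most $(1+o(1))d$ examples. For $m\ge k$, every learner needs $\Omega(d)$ on fine BPs, and $(\frac12-o(1))d$ if $m/k\to\infty$.
3. *Length of examples.* Total length $\mathrm{BB}((1+o(1))d)$ suffices. For $k\le m\le2^k$, every learner needs length $\mathrm{BB}(\Omega(d))$ on fine BPs, and $\mathrm{BB}((1-o(1))d)$ if also $m/k\to\infty$.
4. *Role of the cutoff.* Characteristic sets can be computed for BPs with a cutoff, but not for all BPs. For a fixed cutoff $c$ and $m=O(k)$, their optimal size is $k^{c\pm O(1)}$.

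Several of our tools are known. The bare existence of characteristic sets follows from Gold's identification by enumeration. To make them small we combine weighted majority prediction (Barzdin and Freivalds 1972; Littlestone 1988) with teaching by counterexamples (Goldman and Mathias 1996). Our lower bounds use the non-clashing condition and the degree argument of Kirkpatrick, Simon and Zilles (2019). De la Higuera (1997) used undecidable equivalence to rule out polynomial characteristic sets for grammars, and Fisman, Frenkel and Zilles (2023) built a class whose characteristic sets cannot be computed. Restarting a lossy simulation with a larger budget comes from work on reset nets and lossy counter machines (Dufourd, Finkel and Schnoebelen 1998; Mayr 2003). The main new step is to construct pairs of *fine* BPs that can be told apart only by running an arbitrary program of almost $d$ bits to completion.

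We collect properties of BPs in §3 and give a simple inference algorithm in §4. We reduce the number of examples in §5, and prove the lower bounds in §6 and §7. Proofs missing from these sections are in the appendix.

## 2 Preliminaries

### 2.1 Broadcast Protocols

We use the model of FIJ. A BP $B$ over a finite set $A$ of actions has a finite set $S$ of states and an initial state $s_0$. Each action $a$ has a *source* state, a *target* state and a *response* map $S\to S$.

A configuration of $B^n$, for $n\ge1$, places $n$ indistinguishable processes on $S$. Initially all are in $s_0$. A state is *lit* if it holds a process, and an action is *enabled* if its source is lit. Executing $a$ moves one process from the source of $a$ to its target, and moves all others by the response map.

A word is *feasible* in $B^n$ if it can be executed from the initial configuration. The resulting configuration is $B^n(w)$. Let $L(B^n)$ be the set of feasible words and $L(B)=\bigcup_nL(B^n)$.

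A number $c\ge1$ is a *cutoff* if $L(B^n)=L(B^c)$ for all $n\ge c$. A state is *hidden* if it is the source of no action. A BP is *fine* if it has a cutoff and no hidden states. An action is *idle at $s$* if its source and target are $s$ and its response is the identity.

Two BPs are *equivalent* if they have the same language. A BP is *minimal* if no equivalent BP has fewer states. We call $B_1,B_2$ *strongly equivalent* if $L(B_1^n)=L(B_2^n)$ for all $n$.

**Example 2.1.** Take states $0$ (initial) and $1$, an action $b$ idle at $1$, and an action $a$ with source $0$. In $B_1$ the sender of $a$ stays in $0$ and all receivers go to $1$. In $B_2$ the sender goes to $1$ and all receivers go to $0$. Both BPs are fine and minimal, with cutoff $2$ and language $\{\varepsilon\}\cup a\{a,b\}^*$. However, $L(B_1^1)=a^*$ and $L(B_2^1)=\{\varepsilon\}\cup ab^*$.

So the two equivalences differ even on minimal fine BPs, contrary to a lemma in §3 of FIJ. We do not use that lemma. Our upper bounds achieve strong equivalence, and our lower bounds need only equivalence.

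### 2.2 Learning problems

An *instance* is a pair $(w,n)$ with $w\in A^*$ and $n\ge 1$. Its *rank* is $\max(|w|,n)$. The *label* that $B$ gives it says whether $w\in L(B^n)$. An *example* is a labelled instance, and a *sample* is a finite set of examples. Its *size* is the total length of its words. A sample is *consistent* with $B$ if it uses only actions of $B$ and all its labels are those of $B$.

A *learner* is any function from samples to BPs, computable or not. An *inference algorithm* is a computable learner that returns a consistent BP whenever one exists.

A sample $\mathcal S_B$ consistent with $B$ is a *characteristic set* (CS) of $B$ for a learner if, on every sample that contains $\mathcal S_B$ and is consistent with $B$, the learner returns a BP equivalent to $B$.

A *simplest* BP in a set is one with the fewest states, where ties are resolved in favour of having no hidden states. A CS is *strong* if the output is always a simplest BP among those over $A$ that are strongly equivalent to $B$. In that case a minimal target yields a minimal output, and a minimal fine target yields a minimal fine output. This is the conclusion of the identification theorem of FIJ.

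**Problem 2.1 (Data).** How many examples, and how long, must characteristic sets contain?

A class has *polynomial data* if, for some inference algorithm, all its members have CSs of size polynomial in $k$ and $m$.

**Problem 2.2 (Generation).** Can a CS of $B$ be computed from $B$?

To state the answers, fix a universal machine $U$ from binary strings to natural numbers. Universal means that for every partial computable $\varphi$ there is a string $e$ with $U(ep)=\varphi(p)$ for all $p$. Let $\mathrm{BB}(d)$ be the largest output of $U$ on an input of length at most $d$. This function eventually exceeds every computable function.

## 3 Properties of Broadcast Protocols

A process that never sends during $w$ ends in a state $\rho(w)$, obtained by applying the responses of $w$ to $s_0$. Extra processes simply collect there. Parts (a) and (b) below are essentially the monotonicity and progress lemmas of FIJ.

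**Lemma 3.1 (Cutoffs and loads).**

(a) If $w\in L(B^n)$ and $n'\ge n$, then $w\in L(B^{n'})$, and $B^{n'}(w)$ is $B^n(w)$ with $n'-n$ more processes in $\rho(w)$. Hence the number of processes outside $\rho(w)$ depends only on $w$. We call it the *load* of $w$.

(b) A number $c$ is a cutoff if and only if $L(B^c)=L(B^{c+1})$.

(c) If all words of $L(B)$ have load at most $K$, then $K+1$ is a cutoff. If the loads are unbounded, there is no cutoff.

Let $B$ have $k$ states. Its *horizon* $h(B)$ is the least $h\ge1$ with the following property: every BP over $A$ with at most $k$ states that agrees with $B$ on all instances of rank at most $h$ is strongly equivalent to $B$. The horizon exists because there are finitely many such BPs up to isomorphism. Let $h(k,m)$ be the largest horizon for $k$ states and $m$ actions.

**Lemma 3.2 (Bounds on the horizon).** Let $k\ge2$.

(a) If $B$ has cutoff $c$, then $h(B)\le2\binom{k+c}{c+1}$. Moreover, $h(B)$ can be computed from $B$ alone whenever $B$ has a cutoff.

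(b) For every computable function $f$,
$$f(k,m,h(k,m))\le \mathrm{BB}\big(m(k+2)\log k+O(\log km)\big).$$

All our lower bounds rest on the following standard observation.

**Lemma 3.3 (No clashes).** Let $B,B'$ be BPs over $A$ with $L(B)\ne L(B')$, and let $\mathcal S_B,\mathcal S_{B'}$ be CSs for the same learner. Then $B$ and $B'$ disagree on some instance occurring in $\mathcal S_B\cup\mathcal S_{B'}$.

## 4 Inferring an Arbitrary BP from a Sample

Hidden states cannot be named by their actions, so we search by the number of states. The next lemma bounds the search.

**Lemma 4.1.** If a sample is consistent with a BP over $A$, it is consistent with one that has at most $2+\sum(|w|+1)^2$ states, where the sum is over its examples.

*Proof.* For each example $(w,n)$, execute the longest feasible prefix of $w$. After $i$ steps at most $i+1$ states are lit, since the processes that have not sent share a state. Keep $s_0$ and all states lit in these executions. Replace all other states by one new state whose responses are self-loops. The executions are unchanged and never light the new state, so all labels are preserved. ∎

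The algorithm $\mathfrak I$ returns a simplest consistent BP over the actions occurring in the sample. Consistency of a given BP can be checked in polynomial time. By Lemma 4.1, $\mathfrak I$ therefore runs in polynomial time with an NP oracle, for instance an SMT solver as in FIJ.

**Theorem 4.2.** For every BP $B$, the instances of rank at most $h(B)$, labelled by $B$, form a strong CS for $\mathfrak I$.

*Proof.* On a consistent superset, $\mathfrak I$ returns a BP over $A$ with no more states than $B$. By the definition of the horizon, it is strongly equivalent to $B$. Every BP over $A$ strongly equivalent to $B$ is consistent with the sample, so the output is a simplest one. ∎

## 5 Returning a Minimal BP from Few Examples

The set in Theorem 4.2 is huge, but almost all of its labels can be predicted from earlier ones. It is enough to supply the labels on which the prediction fails.

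### 5.1 Generating a Characteristic Set

Fix $A$ with $|A|=m$. List all instances $x_1,x_2,\ldots$ by nondecreasing rank, breaking ties in a fixed computable way.

A *hypothesis* is a BP over $A$ with states $\{1,\ldots,j\}$, for some $j\ge 1$, and initial state $1$. There are $N_j=j^{m(j+2)}$ hypotheses with $j$ states. Give each of them weight $\mu=2^{-j}/N_j$. Then the hypotheses with more than $j$ states have total weight $2^{-j}$.

Given labels for $x_1,\ldots,x_{i-1}$, let $V_i$ be the set of hypotheses that give these labels. Suppose $V_i\neq\emptyset$, and let $k_i$ be the least number of states of a member. The label of $x_i$ is predicted as follows.

1. If all members of $V_i$ with $k_i$ states give $x_i$ the same label, predict that label.
2. Otherwise take a weighted majority vote among the members of $V_i$ with at most $J_i=i+\lceil\log(2^{k_i}N_{k_i})\rceil$ states. On a tie, predict "feasible".

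This prediction is computable. A *mistake of $B$* is an instance that is predicted wrongly when all earlier instances are labelled by $B$.

The sample $\mathcal S_B$ consists of the mistakes of $B$ and the instance $(w_A,h(B))$, all labelled by $B$. Here $w_A$ lists each action once.

The algorithm $\mathfrak A$ receives a sample $\mathcal S$. It takes $A$ to be the set of actions in $\mathcal S$, and $h$ to be the largest rank in $\mathcal S$. It goes through the instances of rank at most $h$ in order. Each receives its label from $\mathcal S$ if it has one there, and the predicted label otherwise. Then $\mathfrak A$ applies $\mathfrak I$ to the completed sample. If at some point no hypothesis fits the labels assigned, which is decidable by Lemma 4.1, it returns $\mathfrak I(\mathcal S)$ instead.

### 5.2 Proving that the set is characteristic

**Lemma 5.1.** A BP $B$ with $k$ states has at most $m(k+2)\log k+2k+2$ mistakes, all of rank at most $h(B)$.

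*Proof.* We regard $B$ as a hypothesis, so $B\in V_i$ for all $i$. The numbers $k_i$ are nondecreasing and at most $k$. A mistake under rule 1 gives $k_{i+1}>k_i$, so there are at most $k-1$ such mistakes.

Under rule 2, the hypotheses too large to vote have total weight
$$2^{-J_i}\le2^{-i}\cdot2^{-k_i}/N_{k_i}\le2^{-i}\mu(V_i).$$
A mistake eliminates at least half of the voters' weight. Hence
$$\mu(V_{i+1})\le\tfrac12(1+2^{1-i})\,\mu(V_i).$$
Since $\prod_{i\ge1}(1+2^{1-i})\le e^2<8$, after $M$ such mistakes we have $\mu(B)\le8\cdot2^{-M}$. Thus $M\le m(k+2)\log k+k+3$.

If $x_i$ has rank above $h(B)$, every member of $V_i$ with at most $k$ states is strongly equivalent to $B$. Then rule 1 applies and is correct. ∎

**Theorem 5.2.** $\mathfrak A$ is an inference algorithm. For every BP $B$ with $k\ge2$ states and $m$ actions, $\mathcal S_B$ is a strong CS of $B$ for $\mathfrak A$. Moreover:

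(a) $\mathcal S_B$ has at most $m(k+2)\log k+2k+3$ examples.

(b) Its size is at most $\mathrm{BB}\big(m(k+2)\log k+O(\log km)\big)$.

(c) If $B$ has a cutoff $c$, its words have length at most $\max\big(m,\,2\binom{k+c}{c+1}\big)$, and $\mathcal S_B$ can be computed from $B$ alone.

*Proof.* The completed sample contains $\mathcal S$, so in either case the output is consistent with $\mathcal S$.

Let $\mathcal S\supseteq\mathcal S_B$ be consistent with $B$. Because of $(w_A,h(B))$, the algorithm recovers $A$ and has $h\ge h(B)$. By induction on $i$, it gives $x_i$ the label of $B$: either $x_i$ occurs in $\mathcal S$, or $x_i$ is not a mistake. Theorem 4.2 then applies to the completed sample.

Part (a) follows from Lemma 5.1. By the same lemma, all words have length at most $\max(m,h(B))$. Parts (b) and (c) now follow from Lemma 3.2. ∎

We make no claim that $\mathfrak A$ is efficient. When there is a cutoff, efficiency can be recovered by using more examples. The following learner does not need to know the cutoff.

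**Theorem 5.3.** There is an inference algorithm that runs in polynomial time with an NP oracle, for which every BP with a cutoff $c$ has a strong CS. This CS can be computed from $B$ and $c$ in time polynomial in $m+c+\binom{k+c}{c+1}$.

## 6 The number of examples is optimal

Our lower bounds are easier to state as programs. A *register program* $P$ has finitely many locations, one of them initial, and finitely many registers, one of them called $\mathsf{pool}$. Each edge between locations carries one of two operations.

- $\mathrm{move}(x,y)$ takes one token from $x$ to $y$, and is blocked if $x$ is empty.
- A *transfer* $g$ simultaneously takes all tokens of each register $x$ to $g(x)$. We require $g(\mathsf{pool})=\mathsf{pool}$.

All tokens start in $\mathsf{pool}$. Registers not mentioned in a transfer are fixed by it.

The BP $B_P$ has as states $s_0$, the locations, the registers, and two states $\mathsf{wait}_e,\mathsf{stage}_e$ for each move edge $e$. Its actions are below. Responses not listed are self-loops.

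| Origin | Action | Source → target | Responses |
|---|---|---|---|
| initialization | $\mathsf{start}$ | $s_0\to$ initial location | $s_0\mapsto\mathsf{pool}$ |
| edge $e=(\ell,g,\ell')$ | $e$ | $\ell\to\ell'$ | $x\mapsto g(x)$ for registers $x$ |
| edge $e=(\ell,\mathrm{move}(x,y),\ell')$ | $e'$ | $\ell\to\mathsf{wait}_e$ | $x\mapsto\mathsf{stage}_e$ |
| the same edge | $e''$ | $\mathsf{stage}_e\to y$ | $\mathsf{stage}_e\mapsto x$, $\ \mathsf{wait}_e\mapsto\ell'$ |

We also add one idle action at every state, so no state is hidden.

**Lemma 6.1.** Ignoring idle actions, the nonempty feasible words of $B_P^n$ are exactly those of the following form: $\mathsf{start}$, then the actions of a run of $P$ with $n-1$ tokens, then possibly $e'$ for a move edge $e$ leaving the last location. At the end of the run, one process is at the current location and each register holds one process per token. The load of the word is one plus the number of tokens outside $\mathsf{pool}$.

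Without hidden states, a single word can reveal which states are lit. To hide information we therefore keep the relevant states lit by spare tokens, and arrange that each example reveals only one bit.

**Theorem 6.2.** There is a constant $C$ with the following property. For every learner and all $r,t,b\ge1$, some fine BP with at most $r+2^b+C$ states and at most $t+r+2^b+C$ actions has no CS with fewer than $trb/2$ examples. If hidden states are allowed, $t+C$ actions suffice and the BP still has a cutoff.

**Corollary 6.3.** For $m\ge k$, every learner needs $\Omega(mk\log k)$ examples for some fine BP with at most $k$ states and $m$ actions. If $m/k\to\infty$, it needs $(\frac12-o(1))mk\log k$.

*Proof.* Take $b=\lfloor\log(k/\log k)\rfloor$, $r=k-2^b-C$ and $t=m-k$. This gives $(\frac12-o(1))(m-k)k\log k$ examples. For $m<2k$, use $\lfloor k/2\rfloor$ in place of $k$. ∎

## 7 Characteristic sets have no computable size bound

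A *counter program* $M$ has finitely many locations, including an initial and a final one, and finitely many counters, initially zero. An edge increments a counter, decrements it (blocked at zero), tests it for zero (blocked otherwise), or applies a transfer among the counters.

Let $\mathrm{time}(M)$ be the length of a shortest run to the final location. Let $\mathrm{space}(M)$ be the supremum of the sum of the counters over all reachable configurations. Either may be infinite.

A BP cannot test for zero. It can, however, move the tested counter into an error register. We build two BPs that differ observably only if this register is empty at the end. A budget prevents faulty simulations from using more and more processes.

**Lemma 7.1.** From $M$ one can compute two BPs $B_M,B_M'$ over the same actions, without hidden states and differing in a single response, such that:

(a) They agree on every instance $(w,n)$ with $|w|\le\mathrm{time}(M)$. If $\mathrm{time}(M)<\infty$, then $L(B_M)\ne L(B_M')$.

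(b) If $\mathrm{space}(M)=s<\infty$, both have cutoff $s+5$. Otherwise neither has a cutoff.

(c) Suppose $M$ has $r$ counters, $t$ transfer edges, and $u$ locations and other edges in total. Then each BP has $r+O(u)$ states and $t+O(u)$ non-idle actions.

Parts (a) and (b) remain true if all idle actions but a designated one are deleted.

The next theorem stores a program for $U$ in the response maps, using almost all of their capacity.

**Theorem 7.2.** There is a constant $C$ with the following property. For every learner, every $r\ge C$ and every $2\le t\le4^r$, there is a fine BP with at most $r+C$ states and at most $t+r+C$ actions, each of whose CSs contains a word longer than
$$\mathrm{BB}\big((t-1)(\lfloor r\log r\rfloor-2r-1)\big).$$
If hidden states are allowed, $t+C$ actions suffice and the BP still has a cutoff.

**Corollary 7.3.** For $k\le m\le2^k$, every learner needs a word of length $\mathrm{BB}(\Omega(mk\log k))$ for some fine BP with at most $k$ states and $m$ actions. If also $m/k\to\infty$, it needs length $\mathrm{BB}((1-o(1))mk\log k)$.

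*Proof.* For the first claim take $r=\lceil k/2\rceil$ and $t=m-r-C$. For the second take $r=k-C$ and $t=m-k$. ∎

By the last sentences of Theorems 6.2 and 7.2, both $\Omega$-bounds also hold for $m<k$ if hidden states are allowed and $m$ exceeds an absolute constant.

For small cutoffs, the dependence on $c$ in Theorem 5.2(c) is also necessary.

**Theorem 7.4.** For every learner and all $r\ge2$, $c\ge1$, some fine BP with cutoff $c+5$, at least $r$ states, and $O(r+\log c)$ states and actions needs a word of length at least $\binom{r+c-1}{c}$ in each of its CSs.

Thus, for a fixed cutoff $c\ge6$ and $m$ a sufficiently large constant multiple of $k$, the optimal size lies between $\Omega(k^{c-5})$ and $O(k^{c+3}\log k)$.

**Corollary 7.5.** Let $\gamma$ be nondecreasing. The BPs with $k$ states and a cutoff at most $\gamma(k)$, over all $k$, have polynomial data if and only if $\gamma$ is bounded. The same holds for the fine ones among them.

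*Proof.* For bounded $\gamma$, apply Theorem 5.2(a,c). Otherwise fix any $c$. For large $r$, the BP of Theorem 7.4 belongs to the class and needs size $\Omega(r^c)$. ∎

Finally, the cutoff assumption is needed for generating characteristic sets, and it cannot be checked.

**Theorem 7.6.** For no learner is there an algorithm that computes a CS of every BP without hidden states. For such BPs, equivalence, strong equivalence and the existence of a cutoff are all undecidable.

## 8 Conclusion

Every BP can be identified, whether or not it has hidden states or a cutoff. For $k\le m\le 2^k$, the optimal number of examples is $\Theta(mk\log k)$ and their optimal length is $\mathrm{BB}(\Theta(mk\log k))$. Restricting to fine BPs improves neither bound. When also $m/k\to\infty$, we determine the leading constant inside $\mathrm{BB}$, but a factor of two remains open in the number of examples. We also leave open whether the guarantees of Theorems 5.2 and 5.3 can be met by a single algorithm.

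# Proofs Appendix

## A Complete Proofs for Section 3

**Proof of Lemma 3.1.** (a) Execute $w$ with the same senders, and let the extra processes only respond.

(b) One direction is immediate. Suppose $L(B^c)=L(B^{c+1})$ and $n>c$. We show $L(B^n)\subseteq L(B^c)$ by induction on word length. Let $wa\in L(B^n)$, so that $w\in L(B^c)$. By (a), $B^n(w)$ and $B^{c+1}(w)$ light the same states. Hence $wa\in L(B^{c+1})=L(B^c)$.

(c) Suppose all loads are at most $K$. For $w\in L(B^{K+1})$, the state $\rho(w)$ is lit in $B^{K+1}(w)$. So $B^{K+1}(w)$ and $B^n(w)$ light the same states for all $n\ge K+1$. Induction on word length gives $L(B^n)=L(B^{K+1})$. Conversely, if $c$ is a cutoff, every word of $L(B)$ is feasible in $B^c$ and has load at most $c$. ∎

**Proof of Lemma 3.2.** (a) Put $N=\binom{k+c}{c+1}$, so $N\ge c+2$. Let $H$ have at most $k$ states and agree with $B$ up to rank $2N$. For $n\le c+1$, each of $B^n,H^n$ has at most $N$ configurations. Its language therefore has a complete DFA with at most $N+1$ states.

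Inequivalent complete DFAs with $p$ and $q$ states differ on a word of length at most $p+q-2$ (Moore 1956). Hence $L(H^n)=L(B^n)$ for all $n\le c+1$. By Lemma 3.1(b), $c$ is also a cutoff of $H$. So $H$ and $B$ are strongly equivalent.

To compute $h(B)$, first find a cutoff by testing $L(B^c)=L(B^{c+1})$ for $c=1,2,\ldots$. The bound just proved then decides, for each of the finitely many $H$, whether it is strongly equivalent to $B$. For those that are not, it bounds the least rank of a disagreement.

(b) Consider the $k^{m(k+2)}$ BPs over $A$ with states $\{1,\ldots,k\}$ and initial state $1$. Every smaller BP is strongly equivalent to one of them, by adding unreachable states. Let $\nu$ be the number of their strong equivalence classes.

Then $h(k,m)$ is the least $h\ge 1$ for which the instances of rank at most $h$ split these BPs into $\nu$ classes. So $f(k,m,h(k,m))$ is a partial computable function of $(k,m,\nu)$. This triple can be encoded in $m(k+2)\log k+O(\log km)$ bits, and the claim follows from the universality of $U$. ∎

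**Proof of Lemma 3.3.** Otherwise the union is consistent with both BPs. The learner's output on it would then be equivalent to both. ∎

## B Complete Proofs for Section 5

**Proof of Theorem 5.3.** We use the following result (Gold 1978; Oncina and García 1992). There is a polynomial-time DFA learner such that, from any DFA $D$, one can compute in polynomial time a set of words labelled by $D$ on every correctly labelled superset of which the learner returns a DFA for $L(D)$.

Given $\mathcal S$, let $A$ be its set of actions and $\Lambda$ its largest word length. For each $n\le\Lambda+1$, run the DFA learner on the examples with $n$ processes, obtaining $D_n$. Let $c'\le\Lambda$ be least with $L(D_{c'})=L(D_{c'+1})$.

Call a BP $H$ over $A$ with $j$ states a *candidate* if $\binom{j+c'}{c'+1}\le\Lambda$ and $L(H^n)=L(D_n)$ for all $n\le c'+1$. For such $n$ the system $H^n$ has at most $\Lambda$ configurations, and $j\le\Lambda$. So being a candidate can be checked in polynomial time, and an NP oracle finds a simplest candidate. Return it if it is consistent with $\mathcal S$. If any step fails, return $\mathfrak I(\mathcal S)$.

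The CS of $B$ contains the DFA learner's sets for $L(B^1),\ldots,L(B^{c+1})$, each tagged with its number of processes. It also contains one example whose word includes every action and has length at least $c+\binom{k+c}{c+1}$. It can be computed in the stated time.

On a consistent superset, $L(D_n)=L(B^n)$ for $n\le c+1$. By Lemma 3.1(b), $c'$ is the least cutoff of $B$, and it is a cutoff of every candidate. So every candidate is strongly equivalent to $B$. Conversely, every BP over $A$ with at most $k$ states that is strongly equivalent to $B$ is a candidate. Hence the CS is strong. ∎

## C Complete Proofs for Section 6

**Proof of Lemma 6.1.** Idle actions do not change the configuration. After $\mathsf{start}$, one process is at the initial location and $n-1$ are in $\mathsf{pool}$.

Suppose one process is at a location $\ell$ and all others are in registers. Registers enable only idle actions. So the enabled non-idle actions are the first actions of the edges leaving $\ell$. A transfer action performs its transfer.

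For an edge $e$ carrying $\mathrm{move}(x,y)$, the action $e'$ puts the process at $\ell$ in $\mathsf{wait}_e$ and the contents of $x$ in $\mathsf{stage}_e$. The only non-idle action that can now be enabled is $e''$. It is enabled exactly when $x$ was nonempty, and it completes the move. The description of words and configurations follows by induction.

After $\mathsf{start}$, the state $\rho(w)$ is $\mathsf{pool}$, except between $e'$ and $e''$ for a move out of $\mathsf{pool}$, when it is $\mathsf{stage}_e$. This gives the load. ∎

**Proof of Theorem 6.2.** Let $q=2^b$. For each table
$$F:\{1,\ldots,t\}\times\{0,\ldots,r-1\}\to\{0,\ldots,q-1\}$$
we define a register program. Its registers are $\mathsf{pool},\mathsf{out},x_0,\ldots,x_{r-1},y_0,\ldots,y_{q-1}$. It passes through the following phases in order.

1. Repeat any number of times: transfer $y_v\mapsto y_{v+1}$ for $v<q-1$ and $y_{q-1}\mapsto\mathsf{pool}$, then perform $\mathrm{move}(\mathsf{pool},y_0)$. Leave the loop by $\mathrm{move}(y_{q-1},y_{q-1})$.
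2. Perform $\mathrm{move}(\mathsf{pool},x_0)$. Then apply the transfer $x_i\mapsto x_{(i+1)\bmod r}$ any number of times.
3. Take one of $t$ parallel edges. The $j$-th transfers $x_i\mapsto y_{F(j,i)}$ for all $i$.
4. Apply the transfer $y_v\mapsto y_{\sigma(v)}$ any number of times, where $\sigma$ rotates the $b$ binary digits of $v$ one place to the right.
5. Transfer $y_v\mapsto\mathsf{out}$ for odd $v$ and $y_v\mapsto\mathsf{pool}$ for even $v$. Call this action $\mathsf{test}$.
6. Perform $\mathrm{move}(\mathsf{out},\mathsf{pool})$ any number of times.

Let $B_F$ be the corresponding BP. All $B_F$ have the same states and actions. There are $r+q+O(1)$ states and $t+O(1)$ non-idle actions.

After $i$ iterations of phase 1, each of $y_0,\ldots,y_{\min(i,q)-1}$ holds one token and the other $y_v$ are empty. So the loop can be left only when every $y_v$ holds exactly one token. At most $q+1$ tokens are ever outside $\mathsf{pool}$. By Lemmas 6.1 and 3.1(c), $B_F$ is fine.

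View $F$ as a string of $D=trb$ bits, and fix an instance $(w,n)$. Before $\mathsf{test}$, the table affects only which $y_v$ holds a second token. It does not affect which states are lit. So if $w$ has no feasible prefix ending in $\mathsf{test}$, its label is independent of $F$.

Otherwise that prefix determines the position $i$ of the token after phase 2, the edge $j$ of phase 3, and the number $p$ of rotations in phase 4 modulo $b$. After $\mathsf{test}$, the register $\mathsf{out}$ holds
$$q/2+\big(\text{bit }p\text{ of }F(j,i)\big)$$
tokens, and all other tokens are in $\mathsf{pool}$. No action of phase 3 is enabled again. Hence the label of each instance depends on at most one bit of $F$, and the position of that bit is determined by the instance.

Changing any one bit of $F$ changes the language. Indeed, a word that selects this bit and then completes $q/2+1$ moves in phase 6 lies in $L(B_F)$ exactly when the bit is $1$.

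Suppose every $B_F$ has a CS, and let $\mathcal S_F$ be one with the fewest examples. There are $D2^{D-1}$ pairs $\{F,F'\}$ differing in one bit. By Lemma 3.3, for each pair either $\mathcal S_F$ or $\mathcal S_{F'}$ has an example that depends on this bit. An example in a given $\mathcal S_F$ serves at most one pair. Thus $\sum_F|\mathcal S_F|\ge D2^{D-1}$, and some $\mathcal S_F$ has at least $D/2$ examples.

The argument is unchanged if the idle actions are deleted. ∎

## D Complete Proofs for Section 7

**Proof of Lemma 7.1.** We build two register programs. Their registers are the counters of $M$ together with $\mathsf{pool},\mathsf{bud},\mathsf{err},y,z$. They contain the locations of $M$, start at its initial location, and translate its edges as follows.

- An increment of $x$ becomes $\mathrm{move}(\mathsf{bud},x)$.
- A decrement of $x$ becomes $\mathrm{move}(x,\mathsf{bud})$.
- A zero test of $x$ becomes the transfer $x\mapsto\mathsf{err}$.
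- Transfers are kept.

From every location of $M$ a *restart* is possible. It first applies the simultaneous transfer that sends all counters to $\mathsf{bud}$, and sends $\mathsf{bud}$ and $\mathsf{err}$ to $\mathsf{pool}$. This leads to one common new location. From there, $\mathrm{move}(\mathsf{pool},\mathsf{bud})$ leads to the initial location. Restarts divide a run into *rounds*.

From the final location there is also an *exit path* through new locations. It consists of $\mathrm{move}(\mathsf{pool},y)$, then $\mathrm{move}(\mathsf{pool},z)$, then a transfer called $\mathsf{end}$. The last location has no outgoing edges. In the first program $\mathsf{end}$ is $y\mapsto\mathsf{err}$, and in the second it is $y\mapsto z$.

Let $B_M$ and $B_M'$ be the corresponding BPs. They differ in one response, and (c) follows by counting. We use two facts.

*Fact 1: before $\mathsf{end}$, if $\mathsf{err}$ is empty then the current round has simulated a run of $M$.* A round starts with empty counters and empty $\mathsf{err}$, and no token leaves $\mathsf{err}$ during it. So every zero test in the round was applied to an empty counter.

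*Fact 2: with enough tokens, every finite run $\pi$ of $M$ is simulated in some round with $\mathsf{err}$ empty.* Start a round with $j$ tokens in $\mathsf{bud}$, where initially $j=0$, and follow $\pi$. The only possible obstacle is an increment when $\mathsf{bud}$ is empty. At that moment the counters sum to $j$, so a restart begins a round with budget $j+1$. Once the budget reaches the largest counter sum along $\pi$, there is no obstacle.

(a) On any instance, the two BPs behave identically until $\mathsf{end}$ is executed. Suppose $\mathsf{err}$ is nonempty just before $\mathsf{end}$. Afterwards, in both BPs, $\mathsf{err}$ and $z$ are lit, $y$ is not, and all other states agree. Only idle actions can follow, so the labels agree.

A disagreement therefore requires executing $\mathsf{end}$ with $\mathsf{err}$ empty. By Fact 1, the word then contains a full run of $M$ to its final location, so it is longer than $\mathrm{time}(M)$.

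Conversely, let $\mathrm{time}(M)<\infty$. By Fact 2, some word $w$ ends by executing $\mathsf{end}$ with $\mathsf{err}$ empty. For every $n$ with which $w$ is feasible, $\mathsf{err}$ is lit after $w$ in $B_M$ and not in $B_M'$. Appending the idle action at $\mathsf{err}$ gives a word in $L(B_M)\setminus L(B_M')$. This is the only idle action the proof needs.

(b) Let $\mathrm{space}(M)=s<\infty$. Let $Z$ be the total number of tokens in the counters, $\mathsf{bud}$ and $\mathsf{err}$. We claim that $Z\le s+1$ before the exit path.

Initially $Z=0$, and $Z$ is constant within a round. A restart sets $Z$ to the sum of the counters and then adds one. If $\mathsf{err}$ was empty, this sum is at most $s$ by Fact 1. If $\mathsf{err}$ was nonempty, the sum is at most the old value of $Z$ minus one. The claim follows by induction.

The exit path takes two more tokens from $\mathsf{pool}$. So all loads are at most $s+4$, and $s+5$ is a cutoff by Lemma 3.1(c). If $\mathrm{space}(M)=\infty$, the loads are unbounded by Fact 2, so there is no cutoff. ∎

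**Proof of Theorem 7.2.** Put $\beta=\lfloor r\log r\rfloor-2r-1$. Choose $p$ with $|p|\le(t-1)\beta$ and $U(p)=N:=\mathrm{BB}((t-1)\beta)$.

*Encoding $p$.* Cut $p$ into possibly empty blocks $p_0,\ldots,p_{t-2}$ of length at most $\beta$. Let $Y_j$ be the number with binary expansion $1p_j$, and let $Y_{t-1}=0$. For $0\le j<t$ we have
$$j+4^rY_j<4^r\cdot2^{\beta+1}\le r^r.$$
So there is a map $g_j$ from $\{0,\ldots,r-1\}$ to itself with
$$\sum_i g_j(i)\,r^i=j+4^rY_j .$$

*The program.* The counter program $M$ has table counters $z_0,\ldots,z_{r-1}$ and a fixed number of work counters. It increments, decrements and tests only $z_0$ and the work counters. It can *rotate*, by the transfer $z_i\mapsto z_{(i-1)\bmod r}$. It also has $t$ parallel *table edges*, of which the $j$-th is the transfer $z_i\mapsto z_{g_j(i)}$. It runs as follows.

1. Increment $z_0$, and count the rotations needed until $z_0$ is nonzero again. This computes $r$. Decrement $z_0$ and set $j=0$.
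2. For $i=0,\ldots,r-1$, add $2^i$ to $z_0$ and rotate. Now $z_i=2^i$ for every $i$.
3. Take any table edge, say with map $g$. Now $z_v=\sum_{i:\,g(i)=v}2^i$ for every $v$.
4. Repeat $r$ times: read and empty $z_0$, then rotate. The binary expansions of the values read determine $g$. Compute $G=\sum_ig(i)r^i$.
5. If $G\bmod4^r\ne j$, stop in a non-final location. Otherwise let $Y=\lfloor G/4^r\rfloor$. If $Y\neq0$, record the block it encodes, increase $j$, and return to step 2.
6. Run $U$ on the concatenation of the recorded blocks. Count its output down to zero, and enter the final location.

Deterministic counter programs compute all partial computable functions (Minsky 1967). So these steps use a fixed number of work counters, locations and non-table edges, independent of $r$, $t$ and $p$.

*Analysis.* The only choice is in step 3. In iteration $j$, every table edge other than the $j$-th leads to a stop after finitely many steps. The correct choices reconstruct $p$, on which $U$ halts. Hence $M$ has finitely many reachable configurations, and $N\le\mathrm{time}(M)<\infty$.

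By Lemma 7.1, $B_M$ and $B_M'$ are fine and inequivalent, and they agree on all instances with words of length at most $N$. They have $r+O(1)$ states, $t+O(1)$ non-idle actions, and one idle action per state. By Lemma 3.3, they cannot both have a CS in which all words have length at most $N$.

For the last claim of the theorem, keep only the idle action at $\mathsf{err}$. ∎

**Proof of Theorem 7.4.** The program $M$ has counters $x_1,\ldots,x_r$ and one auxiliary counter. It first builds $c$ in $x_1$ from its binary expansion. To double $x_1$, it transfers $x_1$ to the auxiliary counter and empties that counter, incrementing $x_1$ twice after each decrement. This takes $O(1+\log c)$ locations and edges, and the counter sum never exceeds $c$.

Then $M$ repeats the standard successor step for compositions (Nijenhuis and Wilf 1978). It finds the least $i$ with $x_i>0$. If $i=r$, it enters the final location. Otherwise it decrements $x_i$, increments $x_{i+1}$, and transfers the rest of $x_i$ to $x_1$. This takes $O(r)$ locations and edges.

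Order the vectors with sum $c$ by their last differing coordinate. A larger vector must increase some coordinate at the expense of earlier ones, and the first coordinate where this is possible is $i+1$. The least such vector increases it by one and puts the remaining $x_i-1$ units in $x_1$. So each step produces the next vector in the order.

Thus $M$ visits all $\binom{r+c-1}{c}$ vectors, from $(c,0,\ldots,0)$ to $(0,\ldots,0,c)$. Therefore $\mathrm{space}(M)=c$ and $\binom{r+c-1}{c}-1\le\mathrm{time}(M)<\infty$. Lemmas 7.1 and 3.3 complete the proof. ∎

**Proof of Theorem 7.6.** It is undecidable whether a deterministic counter program $M$, which stops only at its final location, halts (Minsky 1967). Add a counter that is incremented at every step, so that $\mathrm{space}(M)<\infty$ exactly when $M$ halts.

By Lemma 7.1, if $M$ halts then $B_M$ and $B_M'$ are inequivalent and have cutoffs. If it does not halt, they are strongly equivalent and have no cutoff. This gives the three undecidability claims.

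Suppose an algorithm computed CSs of both BPs. By Lemma 3.3, $M$ would halt exactly when the two BPs disagree on an instance in the union of these sets. That condition is decidable, a contradiction. ∎
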